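\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\bbm}{{\boldsymbol m}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Quasi-Gaussianity for Primitive Equations]{Failure of Quasi-Gaussianity for the Three-Dimensional Stochastic Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A randomly forced fluid is called quasi-Gaussian if its law at a fixed time is equivalent to the invariant measure of its linear part. The 2D Navier--Stokes equations were recently shown to have this property. We decide the question for the primitive equations on the torus, driven by additive noise with a sufficiently decaying power-law spectrum. In three dimensions, the transition probabilities and the invariant measures are singular with respect to every Gaussian measure, and with respect to each of their own translates by a depth-dependent field. The reason is that the small scales of one snapshot determine its entire baroclinic part. We recover that part by an explicit estimator which is strongly consistent and asymptotically normal. The result is sharp: quasi-Gaussianity holds in two dimensions, and it is restored in three dimensions by any increase in the order of the dissipation.
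\end{abstract}

\maketitle

\section{Introduction}

Large-scale oceanic and atmospheric flows are modeled by the primitive equations (PE), in which hydrostatic balance replaces the vertical momentum equation. Unresolved effects are often represented by a random force. At very small scales this force and the viscosity dominate, so one expects the velocity to resemble the Gaussian solution of the linear problem. This paper determines how far the resemblance goes. We consider
\begin{subequations}\label{PE}
\begin{align}
dV+(V\cdot\nabla_hV+w\partial_zV+LV+f_0V^\perp+\nabla_hp)\,dt&=\sigma\,dW,\\
\partial_zp&=0,\\
\nabla_h\cdot V+\partial_zw&=0,
\end{align}
\end{subequations}
where $V=(u,v)$ and $w$ are the horizontal and vertical velocities, $V^\perp=(-v,u)$, $\nabla_h=(\partial_x,\partial_y)$, $f_0\in\mathbb R$, and
\[
L=(-\nu_h\Delta_h-\nu_z\partial_{zz})^\theta,\qquad \nu_h,\nu_z>0,\quad\theta\ge1 .
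\]
All fields are $2\pi$-periodic. In the variable $z$, the fields $V,p$ are even and $w$ is odd. We write $d=3$ for the full system, and $d=2$ when the data and the noise do not depend on $y$. The physical case is $(d,\theta)=(3,1)$. The noise is white in time and has amplitude of order $|\bk|^{-\gamma}$ at the wave vector $\bk$, with $\gamma>4$.

Let $\mu$ be the Gaussian invariant measure of the linear part. The problem of \emph{quasi-Gaussianity}, which goes back to Mattingly and Suidan \cite{MS}, asks whether the law of the nonlinear solution at a positive time has the same null sets as $\mu$. The following is known.
\begin{enumerate}
\item Hyperviscous 2D Navier--Stokes equations. Equivalence was proved in \cite{MS} by a time-shifted Girsanov transform. The method was extended to the singular Burgers equation in \cite{MRS}.
\item 2D Navier--Stokes equations. Coe, Hairer and Tolomeo \cite{CHT} proved equivalence for the usual Laplacian. They asked how far the property extends, and established it for a range of weaker dissipations. They also indicated that a noise with an irregular symbol should destroy it.
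\item Singular SPDEs. The $\Phi^4_3$ measure is singular with respect to the free field \cite{BG}, and \cite{HKN} gives a general criterion for the singularity of solutions of such equations.
\item Primitive equations. The 3D system is globally well-posed \cite{CT,GH,DGTZ}. Invariant measures were constructed in \cite{GKVZ}, and mixing results can be found in \cite{DZZ,LLL}. In 2D, one special noise formally preserves a Gaussian measure \cite{GP}. For power-law noise, we know of no earlier answer to the quasi-Gaussianity problem in either dimension.
\end{enumerate}

The solutions of \eqref{PE} are classical in space, and the power-law symbol is smooth. Nevertheless the answer in the physical case is negative. It follows from a statistical fact about the \emph{baroclinic} part of $V$, that is, $V$ minus its vertical average.

\smallskip
\noindent{\bf Theorem 1.} [Reconstruction; Theorem~\ref{thm:rec}] Let $(d,\theta)=(3,1)$ and $t>0$. Each baroclinic Fourier coefficient of $V(t)$ is the almost sure limit, as $N\to\infty$, of an explicit quadratic function of the modes of $V(t)$ with wave numbers roughly between $K$ and $N$. Here $K$ can be fixed arbitrarily large. The error is asymptotically normal with rate $\sqrt{\log N}$.

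\smallskip
\noindent{\bf Theorem 2.} [Singularity; Theorem~\ref{thm:sing}] Let $(d,\theta)=(3,1)$, and let $\rho$ be the law of $V(t)$, $t>0$, or an invariant measure. Then $\rho$ is singular with respect to every Gaussian measure. It is also singular with respect to its translate by any $h$ with $\partial_zh\ne0$, however smooth $h$ may be.

\smallskip
\noindent{\bf Theorem 3.} [Sharpness; Theorem~\ref{thm:equiv}] In all other cases with $d\in\{2,3\}$ and $\theta\ge1$, the law of $V(t)$ is equivalent to $\mu$. For $\theta>1$ the law is conditioned on existence up to time $t$.

\smallskip
\noindent{\bf Related literature.} Our starting point is the work of Cialenco, Hu and Lin \cite{CHL} on estimating $\nu_h$ and $\nu_z$ from an observed trajectory. They split the solution into a Gaussian part and a smoother residual, separate barotropic from baroclinic modes, and apply the law of large numbers to quadratic statistics over selected thin families of wave vectors. We apply this scheme at a single time to two parallel planes of wave vectors, one barotropic and one baroclinic. The Gaussian parts on these planes are independent. Hence the residual, which is an error term in \cite{CHL}, becomes the signal. It creates correlations of size $|\bk|^{-1}$, which just fail to be square summable over a plane.

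Mode-by-mode comparison with the linear solution was used in \cite{MS}, and our expansion of the residual is an elementary version of the paracontrolled ansatz of \cite{GIP}. The proof of Theorem~3 uses the twisted nonlinearity introduced in \cite{CHT}. We combine it with a coupling by change of measure of the kind used in \cite{Wang}, and with an anisotropic commutator bound specific to the PE. Singularity under smooth translations was found earlier for the $\Phi^4_3$ measure by Hairer and Peroni. For the related question of Gaussian initial data under the deterministic Navier--Stokes flow, see \cite{NT}.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:linear} contains the Gaussian computations. The estimators and the precise statements appear in Section~\ref{sec:main}. Section~\ref{sec:reg} expands the solution at high frequencies, and Section~\ref{sec:proof} proves the theorems. Bounds on the nonlinearity and a maximal inequality are placed in the appendices.

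\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ are deterministic, while $C_\omega$ denotes an almost surely finite random constant. None of them depends on the summation indices or on $N$. A star denotes complex conjugation. The dot product on $\mathbb C^2$ is bilinear, and $(p\otimes q)v=(q\cdot v)p$.

\subsection{Functional setting}
Wave vectors $\bk=(k',k_3)$, $k'=(k_1,k_2)$, range over $\mathbb Z^3\setminus\{0\}$, with $k_2=0$ if $d=2$. We call $\bk$ \emph{barotropic} if $k_3=0$ and \emph{baroclinic} otherwise. Let $H$ be the real Hilbert space of fields $f=\sum_\bk f_\bk e^{i\bk\cdot\boldsymbol x}$, $f_\bk\in\mathbb C^2$, such that
\[
\|f\|_H^2=\sum_\bk|f_\bk|^2<\infty,\qquad f_{-\bk}=f_\bk^*,\qquad f_{(k',-k_3)}=f_{(k',k_3)},\qquad k'\cdot f_{(k',0)}=0 .
\]
Its Sobolev subspaces are denoted by $H^s$, and $X^r$ is the subspace with norm
\[
\|f\|_r=\sup_\bk|\bk|^r|f_\bk| .
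\]
The hydrostatic Leray projection $\mathcal P$ has symbol $\mathcal P_\bk=\Id$ for baroclinic $\bk$. For barotropic $\bk$, the symbol $\mathcal P_\bk$ is the orthogonal projection onto $(k')^\perp$. We write $P_N$ for the projection onto $|\bk|\le N$.

Let $W$ be a two-sided cylindrical Wiener process on $H$. Its coefficients in distinct classes $[\bk]=\{(\pm k',\pm k_3)\}$ are independent, and
\begin{equation}\label{covW}
\E[W_\bk(1)\otimes W_\bk(1)^*]=\tfrac12\Id\quad(k_3\ne0),\qquad
\E[W_\bk(1)\otimes W_\bk(1)^*]=\mathcal P_\bk\quad(k_3=0).
\end{equation}
For $k'\ne0$, the law of $W_\bk$ is invariant under multiplication by a phase. The operator $\sigma$ is a scalar Fourier multiplier, constant on each class, and throughout the paper
\begin{equation}\label{noise}
c|\bk|^{-\gamma}\le\sigma_\bk\le C|\bk|^{-\gamma},\qquad\gamma>4 .
\end{equation}
Some statements concern the exact power law
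\begin{equation}\label{power}
\sigma_\bk=\sigma_0|\bk|^{-\gamma}.
\end{equation}
We put $\beta=\gamma+\theta>5$ and fix
\begin{equation}\label{exponents}
a=\beta-\kappa,\qquad\text{where }0<\kappa\le\tfrac16\text{ and }a>5+\kappa .
\end{equation}

\subsection{Reformulation of \eqref{PE}}
The symbol of $L$ is $\lambda_\bk=(\nu_h|k'|^2+\nu_zk_3^2)^\theta\ge c|\bk|^2$. The vertical velocity $w(f)=-\int_0^z\nabla_h\cdot f$ has coefficients $-l'\cdot f_\bl/l_3$ for $l_3\neq0$, and $0$ for $l_3=0$. Applying $\mathcal P$ to \eqref{PE} gives
\begin{equation}\label{abstract}
dV+LV\,dt=F(V)\,dt+\sigma\,dW,\qquad F(f)=-B(f,f)-f_0\mathcal Pf^\perp,
\end{equation}
where $B(f,g)=\mathcal P(f\cdot\nabla_hg+w(f)\partial_zg)$. In divergence form,
\begin{equation}\label{B}
B(f,g)_\bk=i\sum_{\bl+\bbm=\bk}\big(b(\bl,\bk)\cdot f_\bl\big)\mathcal P_\bk g_\bbm,\qquad
b(\bl,\bk)=\begin{cases}k'-k_3l'/l_3,&l_3\ne0,\\ k',&l_3=0.\end{cases}
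\end{equation}
Since $b$ is linear in its second argument and $b(\bl,\bl)\cdot f_\bl=0$, for $\bl+\bbm=\bk$ we have
\begin{equation}\label{symbol}
|b(\bl,\bk)\cdot f_\bl|=|b(\bl,\bbm)\cdot f_\bl|\le C\frac{|\bl||\bbm|}{1+|l_3|}|f_\bl| .
\end{equation}

The initial datum $V_0$ is any $H^2$-valued random variable independent of $W$. The map $B$ is bounded from $H^2\times H^2$ to $H^{1/2}$, and $\|e^{-tL}\|_{H^{1/2}\to H^2}\le Ct^{-3/4}$. Hence \eqref{abstract} has a unique maximal mild solution $V\in C([0,\tau);H^2)$. We use the following known result.

\begin{lemma}[Global existence]\label{lem:global}
If $\theta=1$ and $\sigma$ is Hilbert--Schmidt from $H$ to $H^2$, then $\tau=\infty$ almost surely.
\end{lemma}

Global $H^1$ solutions are constructed in \cite{GH,DGTZ}. The propagation of $H^2$ regularity on the torus is \cite[Lemma~5.1]{CHL}, whose proof uses only the stated property of $\sigma$. That property follows from \eqref{noise}, and $d=2$ is a special case of $d=3$. By an invariant measure we mean an invariant probability measure on $H^2$. Since $V_0$ may be random, every statement about the law of $V(t)$ applies to such measures.

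\section{Analysis of the Linear Part}\label{sec:linear}

Define the stationary Ornstein--Uhlenbeck process
\[
U_\bk(t)=\sigma_\bk\int_{-\infty}^te^{-\lambda_\bk(t-s)}\,dW_\bk(s),
\]
and let $\mu$ be the law of $U(0)$. The Coriolis term vanishes on barotropic modes and rotates each baroclinic mode. By \eqref{covW}, $\mu$ is therefore also invariant for the linear equation with rotation.

\begin{lemma}\label{lem:U}
For every $T>0$, almost surely $U\in C([0,T];X^a)$. If $\theta=1$, then also $U\in C^{1/3}([0,T];X^{a-1})$.
\end{lemma}

\begin{proof}
For $0<\alpha\le\frac12$ we have
\[
\E|U_\bk(t)|^2\le C|\bk|^{-2\beta},\qquad \E|U_\bk(t)-U_\bk(s)|^2\le C|\bk|^{-2\beta}(\lambda_\bk|t-s|)^{2\alpha}.
\]
Let $0<\alpha'<\alpha$. By Gaussianity and Kolmogorov's criterion, every moment of $|\bk|^{\beta-2\theta\alpha}\|U_\bk\|_{C^{\alpha'}[0,T]}$ is bounded uniformly in $\bk$. The Borel--Cantelli lemma gives
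\[
\|U_\bk\|_{C^{\alpha'}[0,T]}\le C_\omega|\bk|^{-\beta+2\theta\alpha+\kappa/2}.
\]
Take $\alpha=\kappa/(4\theta)$ for the first claim, and $(\alpha,\alpha')=(\frac12,\frac13)$ for the second.
\end{proof}

For the rest of this section let $(d,\theta)=(3,1)$. Fix $t>0$ and a baroclinic vector $\bj=(j',n)$; constants may depend on both. For $|\bl|\le|\bk|/4$ define
\[
Y_{\bk,\bl}=\int_{t/2}^te^{-\lambda_\bk(t-s)}U_{\bk-\bl}(s)\,ds
\]
and the random $2\times2$ matrix $G_{\bk,\bl}$ given by
\begin{equation}\label{G}
G_{\bk,\bl}v=-i\mathcal P_\bk\Big[\big(b(\bl,\bk)\cdot v\big)Y_{\bk,\bl}+\big(b(\bk-\bl,\bk)\cdot Y_{\bk,\bl}\big)v\Big],\qquad v\in\mathbb C^2 .
\end{equation}
Set $G_{\bk,\bl}=0$ for $|\bl|>|\bk|/4$. This matrix is the response of the mode $\bk$ to a frozen low mode $\bl$. It is centered Gaussian and is a function of $W_{\bk-\bl}$ alone.

\begin{lemma}\label{lem:G}
(i) If $|k_3|\le|n|$, then $(\E|G_{\bk,\bl}|^4)^{1/4}\le C|\bk|^{-\beta-1}$.

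(ii) Let $\bk$ be barotropic with $|\bk|\ge8|\bj|$. Put $\bbm=\bk-\bj$ and $\be=k'/|k'|$, and let $v\in\mathbb C^2$ be deterministic. If $\bl=(j',\pm n)$, then
\[
\E\big[(\be^\perp\cdot G_{\bk,\bl}v)(\be\cdot U_\bbm(t))^*\big]
=-i|\bk|\,\frac{\sigma_\bbm^2\big(1-e^{-(\lambda_\bk+\lambda_\bbm)t/2}\big)}{4\lambda_\bbm(\lambda_\bk+\lambda_\bbm)}\;\be^\perp\cdot v .
\]
For all other $\bl$ this expectation is zero.

(iii) In the setting of (ii), $\E\big[(\be^\perp\cdot U_\bk(t))(\be\cdot G_{\bbm,\bl}v)^*\big]$ vanishes unless $\bl=-\bj$. In that case its modulus is at most $C|\bk|^{-2\beta-2}|v|$.
\end{lemma}

\begin{proof}
(i) For $|k_3|\le|n|$ and $|\bl|\le|\bk|/4$, formula \eqref{B} gives
\begin{equation}\label{bplane}
|b(\bl,\bk)|+|b(\bk-\bl,\bk)|\le C|\bk| .
\end{equation}
Minkowski's inequality gives $(\E|Y_{\bk,\bl}|^4)^{1/4}\le C|\bk|^{-\beta-2}$, and the claim follows.

(ii) The expectation vanishes unless $|\bl|\le|\bk|/4$ and $\bk-\bl\in[\bbm]$. The relation $k'-l'=-(k'-j')$ is impossible because $|l'+j'|<2|k'|$. This leaves $\bl=(j',\pm n)$, and in both cases $U_{\bk-\bl}=U_\bbm$. Since $k_3=0$, writing $Y=Y_{\bk,\bl}$ we have
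\[
\be^\perp\cdot G_{\bk,\bl}v=-i|\bk|\big[(\be\cdot v)(\be^\perp\cdot Y)+(\be\cdot Y)(\be^\perp\cdot v)\big].
\]
By \eqref{covW}, $\E[U_\bbm(s)\otimes U_\bbm(t)^*]=\frac{\sigma_\bbm^2}{4\lambda_\bbm}e^{-\lambda_\bbm(t-s)}\Id$ for $s\le t$. Thus the first term in the bracket is uncorrelated with $\be\cdot U_\bbm(t)$. Integrating the covariance of the second term over $[t/2,t]$ gives the formula.

(iii) Now we need $|\bl|\le|\bbm|/4$ and $\bbm-\bl=\pm\bk$, which forces $\bl=-\bj$. The vector $Y=Y_{\bbm,-\bj}$ is built from the barotropic mode $U_\bk$, so $\be\cdot Y=0$. Moreover $b(\bk,\bbm)=k'-j'$. Hence
\[
\be\cdot G_{\bbm,-\bj}v=i(j'\cdot Y)(\be\cdot v).
\]
The factor $|\bk|$ has disappeared, and the Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{remark}
Parts (ii) and (iii) show that the coupling runs in one direction. The horizontal divergence of a baroclinic mode drives the barotropic vorticity at order $|\bk|$, while the reverse effect is of order one. In particular the two effects cannot cancel, whatever the choice of $\sigma_\bk$ in \eqref{noise}.
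\end{remark}

\section{Construction of the Estimators and the Main Results}\label{sec:main}

Let $(d,\theta)=(3,1)$. Fix a baroclinic vector $\bj$ and any $K\ge8|\bj|$, and set
\[
\Lambda=\{\bk:\ k_3=0,\ k_1\ge K\},\qquad\Lambda_N=\{\bk\in\Lambda:\ |\bk|\le N\}.
\]
For $\bk\in\Lambda$ and $f\in H$ put $\be_\bk=k'/|k'|$ and
\[
\xi_\bk(f)=|\bk|^\beta\be_\bk^\perp\cdot f_\bk,\qquad
\eta_\bk(f)=|\bk|^\beta\be_\bk\cdot f_{\bk-\bj},\qquad
s_\bk=\frac{|\bk|^{2\beta+1}\sigma_{\bk-\bj}^2}{2\lambda_{\bk-\bj}(\lambda_\bk+\lambda_{\bk-\bj})} .
\]
The classes $[\bk]$ and $[\bk-\bj]$, $\bk\in\Lambda$, are all distinct. Under $\mu$, the variables $\xi_\bk,\eta_\bk$ are therefore independent centered Gaussians, with variances bounded above and below. Also $c|\bk|^{-1}\le s_\bk\le C|\bk|^{-1}$.

Lemma~\ref{lem:G} suggests that, for the nonlinear solution, $i\xi_\bk\eta_\bk^*$ equals $s_\bk\be_\bk^\perp\cdot V_\bj(t)$ plus a noise of order one. Least squares then leads to
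\begin{equation}\label{estimator}
T_N(f,g)=I_N^{-1}\sum_{\bk\in\Lambda_N}is_\bk\,\xi_\bk(f)\,\eta_\bk(g)^*\,\be_\bk^\perp,\qquad
I_N=\sum_{\bk\in\Lambda_N}s_\bk^2\,\be_\bk^\perp\otimes\be_\bk^\perp ,
\end{equation}
and our estimator is $T_N(f)=T_N(f,f)$. Comparison with an integral over a half-plane gives
\begin{equation}\label{logsum}
\sum_{\bk\in\Lambda_N}|\bk|^{-2}\be_\bk^\perp\otimes\be_\bk^\perp=\frac\pi2(\log N)\Id+O(1).
\end{equation}
Hence, for large $N$, the matrix $I_N$ is invertible and $|I_N^{-1}|\le C/\log N$.

\begin{theorem}[Reconstruction]\label{thm:rec}
Let $(d,\theta)=(3,1)$, assume \eqref{noise}, and let $t>0$. For every baroclinic $\bj$ and every $K\ge8|\bj|$,
\[
\lim_{N\to\infty}T_N(V(t))=V_\bj(t)\qquad\text{almost surely.}
\]
If \eqref{power} holds, then in $\mathbb C^2\cong\mathbb R^4$,
\[
\sqrt{\log N}\,\big(T_N(V(t))-V_\bj(t)\big)\xrightarrow{\ \mathcal D\ }\mathcal N\Big(0,\frac{2\nu_h^2}{\pi}\Id_4\Big).
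\]
\end{theorem}

The proof is given in Section~\ref{sec:rec}.

\begin{theorem}[Singularity]\label{thm:sing}
Let $(d,\theta)=(3,1)$ and assume \eqref{noise}. Let $\rho$ be the law of $V(t)$ for some $t>0$, or an invariant measure.

(i) The measure $\rho$ is singular with respect to every Gaussian measure on $H$, with any mean and any covariance.

(ii) If $h\in H$ and $\partial_zh\ne0$, then $\rho$ is singular with respect to its translate by $h$.
\end{theorem}

The proof is given in Section~\ref{sec:sing}.

\begin{theorem}[Sharpness]\label{thm:equiv}
Assume \eqref{power}, and let $d\in\{2,3\}$ and $\theta\ge1$ with $(d,\theta)\ne(3,1)$. If $t>0$ and $\Pb(\tau>t)>0$, then the law of $V(t)$ conditioned on $\{\tau>t\}$ is equivalent to $\mu$. In particular, for $(d,\theta)=(2,1)$, all transition probabilities and all invariant measures are equivalent to $\mu$.
\end{theorem}

The proof is given in Section~\ref{sec:equiv}.

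\begin{remark}
Theorem~\ref{thm:sing}(ii) excludes integration by parts in every direction $h$ with $\partial_zh\neq0$. Indeed, suppose $\int\partial_h\varphi\,d\rho=\int\varphi\psi\,d\rho$ for some $\psi\in L^1(\rho)$ and all cylindrical $\varphi\in C^1_b$. Then the total variation distance between $\rho$ and its translate by $\varepsilon h$ is $O(\varepsilon)$, a contradiction. We make no claim about translations that are independent of $z$.
\end{remark}

\section{Regularity and Expansion of the Solution}\label{sec:reg}

As in \cite{CHL}, we write $V=U+R$. For $0\le s_0\le s<\tau$ the residual satisfies
\begin{equation}\label{duhamel}
R_\bk(s)=e^{-\lambda_\bk(s-s_0)}R_\bk(s_0)+\int_{s_0}^se^{-\lambda_\bk(s-s')}F(V(s'))_\bk\,ds' .
\end{equation}
We estimate each coefficient separately, so that nothing is lost when we restrict to a plane of wave vectors.

\begin{lemma}\label{lem:reg}
Let $d\in\{2,3\}$, $\theta\ge1$ and $t>0$. Almost surely on $\{\tau>t\}$,
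\[
\sup_{t/2\le s\le t}\big(\|V(s)\|_a+\|R(s)\|_{a+1}\big)<\infty .
\]
If $\theta=1$, then also $V\in C^{1/3}([t/2,t];X^{a-1})$.
\end{lemma}

\begin{proof}
Suppose that, for some $r\in[2,a]$, the solution is bounded in $X^r$ on $[t_0,t]$ for every $t_0>0$. This holds for $r=2$, since $H^2\subset X^2$. By \eqref{A1}, on such intervals $|F(V)_\bk|\le C_\omega|\bk|^{3/2-r}$. Formula \eqref{duhamel} with $s_0=t_0/2$ shows that $R$ is bounded in $X^{r+1/2}$ on $[t_0,t]$. By Lemma~\ref{lem:U}, the hypothesis then holds with $\min(a,r+\frac12)$ in place of $r$. After finitely many steps we reach $r=a$.

Now \eqref{A2} bounds $F(V)$ in $X^{a-1}$, and \eqref{duhamel} bounds $R$ in $X^{a+1}$. If $\theta=1$, it follows that $\partial_sR=-LR+F(V)$ is bounded in $X^{a-1}$. The last claim then follows from Lemma~\ref{lem:U}.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $(d,\theta)=(3,1)$, $t>0$ and $n\in\mathbb Z$. Almost surely, for all $\bk$ with $|k_3|\le|n|$,
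\[
\Big|R_\bk(t)-\sum_\bl G_{\bk,\bl}V_\bl(t)\Big|\le C_\omega|\bk|^{-\beta-3/2}.
\]
\end{proposition}

\begin{proof}
Use \eqref{duhamel} with $s_0=t/2$ and $s=t$. The first term decays faster than any power of $|\bk|$. In $F(V)_\bk$, the Coriolis term is at most $C_\omega|\bk|^{-a}$.

Consider next the terms of \eqref{B} with $|\bl|,|\bbm|>|\bk|/4$. For these, $|\bl|$ and $|\bbm|$ are comparable. By \eqref{symbol} and $a>5$, their sum is at most
\[
C_\omega\sum_{|\bl|>|\bk|/4}|\bl|^{2-2a}\le C_\omega|\bk|^{5-2a}\le C_\omega|\bk|^{-a}.
\]
The regions $|\bl|\le|\bk|/4$ and $|\bbm|\le|\bk|/4$ are disjoint. Together they contribute to $F(V)_\bk$ the amount
\[
-i\mathcal P_\bk\sum_{|\bl|\le|\bk|/4}\Big[\big(b(\bl,\bk)\cdot V_\bl\big)V_{\bk-\bl}+\big(b(\bk-\bl,\bk)\cdot V_{\bk-\bl}\big)V_\bl\Big].
\]
By \eqref{bplane} and Lemma~\ref{lem:reg}, replacing $V_{\bk-\bl}$ by $U_{\bk-\bl}$ costs at most $C_\omega|\bk|\,|\bk|^{-a-1}\sum_\bl|\bl|^{-a}$. After integration in time, all errors so far are bounded by $C_\omega|\bk|^{-a-2}$.

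Finally, replace $V_\bl(s')$ by $V_\bl(t)$ in the time integral. This produces $\sum_\bl G_{\bk,\bl}V_\bl(t)$, with an error at most
\[
C_\omega|\bk|^{1-a}\sum_\bl|\bl|^{1-a}\int_{t/2}^te^{-\lambda_\bk(t-s')}(t-s')^{1/3}\,ds'\le C_\omega|\bk|^{-a-5/3}.
\]
Since $a\ge\beta-\frac16$, the proof is complete.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

In Sections~\ref{sec:rec} and~\ref{sec:sing} we take $(d,\theta)=(3,1)$ and evaluate $V,U,R$ at the time $t$. For $\bk\in\Lambda$ define random vectors $g_{\bk,\bl},g'_{\bk,\bl}\in\mathbb C^2$ by
\[
g_{\bk,\bl}\cdot v=|\bk|^\beta\be_\bk^\perp\cdot G_{\bk,\bl}v,\qquad
g'_{\bk,\bl}\cdot v=|\bk|^\beta\be_\bk\cdot G_{\bk-\bj,\bl}v .
\]
They are centered functions of $W_{\bk-\bl}$ and $W_{\bk-\bj-\bl}$, respectively. By Lemma~\ref{lem:G}(i), their $L^4(\Pb)$ norms are at most $C|\bk|^{-1}$. Lemmas~\ref{lem:U} and~\ref{lem:reg} and Proposition~\ref{prop:exp} give
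\begin{gather}
|\xi_\bk(U)|+|\eta_\bk(U)|\le C_\omega|\bk|^{1/6},\qquad|\xi_\bk(R)|+|\eta_\bk(R)|\le C_\omega|\bk|^{-5/6},\label{sizes}\\
\Big|\xi_\bk(R)-\sum_\bl g_{\bk,\bl}\cdot V_\bl\Big|+\Big|\eta_\bk(R)-\sum_\bl g'_{\bk,\bl}\cdot V_\bl\Big|\le C_\omega|\bk|^{-3/2}.\label{expansion}
\end{gather}

\subsection{Consistency and asymptotic normality: proof of Theorem~\ref{thm:rec}}\label{sec:rec}

The error of the estimator is governed by the linear part alone.

\begin{lemma}\label{lem:error}
Let $S_N=\sum_{\bk\in\Lambda_N}is_\bk\xi_\bk(U)\eta_\bk(U)^*\be_\bk^\perp$. For all large $N$,
\[
\big|I_N\big(T_N(V)-V_\bj\big)-S_N\big|\le C_\omega .
\]
\end{lemma}

\begin{proof}
Insert $V=U+R$ into \eqref{estimator}. By \eqref{sizes}, the terms containing $R$ twice are at most $C_\omega|\bk|^{-8/3}$. In the mixed terms we use \eqref{expansion}, with errors at most $C_\omega|\bk|^{-1+1/6-3/2}=C_\omega|\bk|^{-7/3}$. Both bounds are summable over the planar set $\Lambda$. Therefore
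\begin{equation}\label{split}
\Big|I_NT_N(V)-S_N-\sum_\bl\big(Q_{N,\bl}V_\bl+Q'_{N,\bl}V_\bl^*\big)\Big|\le C_\omega,
\end{equation}
where
\[
Q_{N,\bl}=\sum_{\bk\in\Lambda_N}is_\bk\,\eta_\bk(U)^*\,\be_\bk^\perp\otimes g_{\bk,\bl},\qquad
Q'_{N,\bl}=\sum_{\bk\in\Lambda_N}is_\bk\,\xi_\bk(U)\,\be_\bk^\perp\otimes(g'_{\bk,\bl})^* .
\]
Each summand has second moment at most $C|\bk|^{-4}$. Lemma~\ref{lem:max} gives
\[
\E\sup_N|Q_{N,\bl}-\E Q_{N,\bl}|^2\le C
\]
uniformly in $\bl$. Consequently
\[
\sup_N\Big|\sum_\bl(Q_{N,\bl}-\E Q_{N,\bl})V_\bl\Big|\le\|V\|_a\sum_\bl|\bl|^{-a}\sup_N|Q_{N,\bl}-\E Q_{N,\bl}|<\infty
\]
almost surely, because the last series has finite expectation. This step is pathwise, so it needs no independence between $V_\bl$ and $Q_{N,\bl}$. The same argument applies to $Q'$. We may thus replace $Q$ and $Q'$ by their expectations in \eqref{split}.

By Lemma~\ref{lem:G}(ii), $\E Q_{N,\bl}=0$ unless $\bl=(j',\pm n)$. For these two vectors $V_\bl=V_\bj$, and
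\[
\E Q_{N,\bl}=\frac12\sum_{\bk\in\Lambda_N}s_\bk^2\big(1-e^{-(\lambda_\bk+\lambda_{\bk-\bj})t/2}\big)\be_\bk^\perp\otimes\be_\bk^\perp=\frac12I_N+O(1).
\]
By Lemma~\ref{lem:G}(iii), $\E Q'_{N,\bl}=0$ unless $\bl=-\bj$, and $|\E Q'_{N,-\bj}|\le C\sum_{\bk\in\Lambda}|\bk|^{-3}\le C$. The lemma follows.
\end{proof}

The summands of $S_N$ are independent and centered, with variances at most $C|\bk|^{-2}$. Since $\sum_{\bk\in\Lambda}|\bk|^{-2}(\log|\bk|)^{-2}<\infty$, Kolmogorov's strong law gives $S_N/\log N\to0$ almost surely. Together with Lemma~\ref{lem:error} and $|I_N^{-1}|\le C/\log N$, this proves consistency.

Assume now \eqref{power}. As $|\bk|\to\infty$ in $\Lambda$,
\[
|\bk|s_\bk\to\frac{\sigma_0^2}{4\nu_h^2},\qquad\E|\xi_\bk(U)|^2=\frac{\sigma_0^2}{2\nu_h},\qquad\E|\eta_\bk(U)|^2\to\frac{\sigma_0^2}{4\nu_h}.
\]
With $m_0=\pi\sigma_0^4/(32\nu_h^4)$, formula \eqref{logsum} yields
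\[
\frac{I_N}{\log N}\to m_0\Id,\qquad\frac{\E[S_N\otimes S_N^*]}{\log N}\to\frac{\sigma_0^4}{8\nu_h^2}m_0\Id .
\]
Phase invariance gives $\E[S_N\otimes S_N]=0$. The fourth moments of the summands are summable, so Lyapunov's central limit theorem applies. It shows that $\sqrt{\log N}\,I_N^{-1}S_N$ converges in law to a circular complex Gaussian vector with covariance
\[
\frac{\sigma_0^4}{8\nu_h^2m_0}\Id=\frac{4\nu_h^2}{\pi}\Id .
\]
Its four real coordinates are independent, each with variance $2\nu_h^2/\pi$. By Lemma~\ref{lem:error}, the rest of the normalized error is at most $C_\omega/\sqrt{\log N}$. \qed

\subsection{Singularity: proof of Theorem~\ref{thm:sing}}\label{sec:sing}

We first show that linear statistics with small coefficients are small.

\begin{lemma}\label{lem:linear}
Let $\alpha^N=(\alpha^N_\bk)_{\bk\in\Lambda_N}$ be complex coefficients, either deterministic or independent of $(V_0,W)$. If $\|\alpha^N\|_{\ell^2}\to0$ in probability, then $\sum_\bk\alpha_\bk^N\xi_\bk(V)$ and $\sum_\bk\alpha_\bk^N\eta_\bk(V)$ tend to zero in probability.
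\end{lemma}

\begin{proof}
Let $\alpha$ be deterministic and finitely supported. Since $|\bk|^{-3/2}\in\ell^2(\Lambda)$, estimate \eqref{expansion} gives
\[
\Big|\sum_\bk\alpha_\bk\xi_\bk(V)\Big|\le C_\omega\Big(\Big|\sum_\bk\alpha_\bk\xi_\bk(U)\Big|+\sum_\bl|\bl|^{-a}\Big|\sum_\bk\alpha_\bk g_{\bk,\bl}\Big|+\|\alpha\|_{\ell^2}\Big),
\]
with $C_\omega$ independent of $\alpha$. By Lemma~\ref{lem:max}, the bracket has expectation at most $C\|\alpha\|_{\ell^2}$. So the left side tends to zero in probability, uniformly as $\|\alpha\|_{\ell^2}\to0$. For independent random coefficients, condition on $\alpha^N$. The proof for $\eta_\bk$ is identical.
\end{proof}

\noindent\underline{Proof of (i).}
Let $\mu'$ be a Gaussian measure on $H$. It suffices to show that $\rho\otimes\rho\perp\mu'\otimes\mu'$. Indeed, if a nonzero measure lies below both $\rho$ and $\mu'$, then its square lies below both products. Let $V'=U'+R'$ be an independent copy of $V=U+R$.

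Suppose first that, for some baroclinic $\bj$, the coefficient $f_\bj$ is not $\mu'$-almost surely constant. Build $T_N$ from this $\bj$. Each component of $T_N(V,V')$ is a linear statistic of the $\xi_\bk(V)$. By \eqref{sizes}, its coefficients satisfy
\[
\|\alpha^N\|_{\ell^2}^2\le\frac{C}{(\log N)^2}\sum_{\bk\in\Lambda_N}|\bk|^{-2}\big(|\eta_\bk(U')|^2+C_\omega\big).
\]
The right side tends to zero in probability, because $\E|\eta_\bk(U')|^2\le C$. Lemma~\ref{lem:linear} gives $T_N(V,V')\to0$ in probability, and by symmetry $T_N(V',V)\to0$. Bilinearity and Theorem~\ref{thm:rec} now imply
\[
T_N(V-V')\longrightarrow V_\bj+V'_\bj\qquad\text{in probability.}
\]
Hence, for some deterministic subsequence $(N_p)$, the Borel set
\[
E=\Big\{(f,g)\in H\times H:\ \lim_{p\to\infty}T_{N_p}(f-g)=(f+g)_\bj\Big\}
\]
has full $\rho\otimes\rho$ measure. Under $\mu'\otimes\mu'$, the fields $f-g$ and $f+g$ are jointly Gaussian and uncorrelated, hence independent. The vector $(f+g)_\bj$ is Gaussian and nonconstant, so its law has no atoms. Conditioning on $f-g$ gives $(\mu'\otimes\mu')(E)=0$.

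Suppose instead that every baroclinic coefficient is $\mu'$-almost surely constant, and fix any baroclinic $\bj$. Then $\eta_\bk(f-g)=0$ for all $\bk\in\Lambda$, almost surely under $\mu'\otimes\mu'$. On the other hand, \eqref{sizes} gives $\eta_\bk(V-V')=\eta_\bk(U-U')+o(1)$. The variables $\eta_\bk(U-U')$ are independent Gaussians with variances bounded below, so almost surely they do not tend to zero. The two products are again singular.

\smallskip
\noindent\underline{Proof of (ii).}
Choose a baroclinic $\bj$ with $h_\bj\ne0$. Suppose that both $(\xi_\bk(h))$ and $(\eta_\bk(h))$ belong to $\ell^2(\Lambda)$. Then $T_N(h)\to0$, and Lemma~\ref{lem:linear} shows that $T_N(V,h)$ and $T_N(h,V)$ tend to zero in probability. Therefore $T_N(V+h)\to V_\bj$ in probability, and this limit differs from $(V+h)_\bj$. The set $\{f:T_N(f)\to f_\bj\}$ thus contains $V$ with probability one and $V+h$ with probability zero.

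Suppose next that $(\xi_\bk(h))\notin\ell^2(\Lambda)$. For large $N$ put
\[
\alpha^N_\bk=\xi_\bk(h)^*\Big/\sum_{\bl\in\Lambda_N}|\xi_\bl(h)|^2,\qquad\bk\in\Lambda_N .
\]
Then $\|\alpha^N\|_{\ell^2}\to0$. By Lemma~\ref{lem:linear}, the statistic $\sum_\bk\alpha_\bk^N\xi_\bk(f)$ tends in probability to $0$ for $f=V$, and to $1$ for $f=V+h$. An almost surely convergent subsequence separates the two laws. The case $(\eta_\bk(h))\notin\ell^2(\Lambda)$ is treated in the same way. \qed

\subsection{Sharpness: proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

The hypothesis on $(d,\theta)$ implies $4\theta>d+1$. We decrease $\kappa$ in \eqref{exponents} so that
\begin{equation}\label{subcritical}
4\theta-2\kappa>d+1 .
\end{equation}
Let $\mathcal C$ be the multiplier with symbol $c_\bk=\sigma_\bk/\sqrt{2\lambda_\bk}$, so that $\mu$ has covariance $\mathcal C^2$. Following \cite{CHT}, define the twisted nonlinearity
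\[
\widetilde B(f,g)=\mathcal CB(f,\mathcal C^{-1}g).
\]
Put $F_1=F$ and $F_2(f)=-\widetilde B(f,f)-f_0\mathcal Pf^\perp$. By Lemmas~\ref{lem:A1} and~\ref{lem:A2}, both maps are bounded and Lipschitz from balls of $X^a$ into $X^{a-1}$.

Let $Z(s)=U(s)-e^{-sL}U(0)$ be the stochastic convolution started at time zero. For $i=1,2$ consider
\begin{equation}\label{mild}
V^{i,x}(s)=e^{-sL}x+\int_0^se^{-(s-s')L}F_i(V^{i,x}(s'))\,ds'+Z(s),\qquad0\le s\le\delta .
\end{equation}
We solve this in the Banach space $\mathcal X$ of paths that are bounded in $X^a$ and have continuous Fourier coefficients. Note that $\mathcal X\subset C([0,\delta];H^2)$.

We have $\|e^{-sL}f\|_a\le Cs^{-1/2}\|f\|_{a-1}$. So for each $M\ge1$ there is $\delta_M\in(0,1]$ with the following property. For $\delta\le\delta_M$, the integral term of \eqref{mild} has norm at most $M/2$ and Lipschitz constant at most $1/2$ on the ball of radius $24M$ in $\mathcal X$. The same bounds hold if a weight with values in $[0,1]$ is inserted in the integral, or if $F_i$ is replaced by $P_NF_i(P_N\,\cdot)$. Set
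\[
\Omega_M=\Big\{\sup_{0\le s\le\delta}\|Z(s)\|_a\le M\Big\}.
\]
For $\|x\|_a\le M$ and on $\Omega_{8M}$, equation \eqref{mild} has a unique solution in that ball. It is a measurable, non-anticipating function of $(x,Z)$. On $\Omega_M$ its norm is at most $3M$. In the next two lemmas $\delta\le\delta_M$, and $E\subset H$ is a Borel set.

\begin{lemma}\label{lem:inv}
We have $\int_{\|y\|_a\le M}\Pb\big(V^{2,y}(\delta)\in E,\ \Omega_{8M}\big)\,\mu(dy)\le\mu(E)$.
\end{lemma}

\begin{proof}
We first check that the vector field $P_NF_2$ on $P_NH$ preserves the corresponding marginal of $\mu$. It conserves $\|\mathcal C^{-1}f\|_H^2$, because $\langle B(f,g),g\rangle=0$ and because the Coriolis operator is skew and commutes with $\mathcal C$.

Its divergence also vanishes. The Coriolis operator has zero trace, so the divergence is a linear functional $\ell(f)$ coming from the quadratic part. That part commutes with horizontal translations and with the map $f(x,y,z)\mapsto-f(-x,-y,z)$. Hence $\ell$ is invariant under these maps. Translation invariance shows that $\ell(f)$ depends only on the horizontal average of $f$. The second map reverses the sign of that average, so $\ell=0$.

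Now replace $F_2$ by $P_NF_2(P_N\,\cdot)$ in \eqref{mild}. The low modes solve a finite-dimensional elliptic SDE, which does not explode by the conservation law above. The high modes are independent Ornstein--Uhlenbeck processes. Both parts of the generator preserve $\mu$, so $\mu$ is invariant for this truncated equation.

On $\{\|y\|_a\le M\}\cap\Omega_{8M}$, the truncated solutions are bounded by $24M$ in $\mathcal X$, and each Fourier coefficient is equicontinuous in time. By dominated convergence, every subsequential limit solves \eqref{mild}. By uniqueness, the values at time $\delta$ converge in $H$ to $V^{2,y}(\delta)$. Fatou's lemma gives the claim for open $E$, and outer regularity of $\mu$ extends it to Borel sets.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $\{i,i'\}=\{1,2\}$ and $\|x\|_a,\|y\|_a\le M$. Then
\[
\Pb\big(V^{i,x}(\delta)\in E,\ \Omega_M\big)>0\quad\Longrightarrow\quad\Pb\big(V^{i',y}(\delta)\in E,\ \Omega_{8M}\big)>0 .
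\]
\end{lemma}

\begin{proof}
Constants may depend on $M$ and $\delta$. Stop $Z$ when its $X^a$ norm first exceeds $M$, and let $V$ solve \eqref{mild} with index $i$, datum $x$ and this stopped path. Then $V$ is adapted, $\|V\|_{\mathcal X}\le3M$, and $V=V^{i,x}$ on $\Omega_M$. We steer the other equation onto $V$ by solving
\[
\partial_sD+LD=\Phi+g,\qquad\Phi=F_{i'}(V+D)-F_i(V),\qquad g=-\frac{2D}{\delta-s},\qquad D(0)=y-x .
\]
With $r=\delta-s$, the mild form is
\begin{equation}\label{D}
D(s)=\frac{r^2}{\delta^2}e^{-sL}(y-x)+\int_0^s\frac{r^2}{(\delta-s')^2}e^{-(s-s')L}\Phi(s')\,ds' .
\end{equation}
By the choice of $\delta_M$, contraction gives an adapted solution with $\|D(s)\|_a\le3M$.

For $\alpha\in\{0,\frac12\}$ and $\lambda>0$ we have
\begin{equation}\label{kernel}
\int_0^s\frac{r^2}{(\delta-s')^2}e^{-\lambda(s-s')}(\delta-s')^\alpha\,ds'\le2r^\alpha\min(r,\lambda^{-1}).
\end{equation}
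To see this, either drop the exponential or use $r^2(\delta-s')^{\alpha-2}\le r^\alpha$. Since $\|\Phi\|_{a-1}\le C$ and $|\bk|\min(r,\lambda_\bk^{-1})\le Cr^{1/2}$, the case $\alpha=0$ gives $\|D(s)\|_a\le Cr^{1/2}$. In particular $D(\delta)=0$.

Write $\Phi=[F_{i'}(V+D)-F_{i'}(V)]+[F_{i'}(V)-F_i(V)]$. The bound on $D$ and Lemma~\ref{lem:A2} give
\[
|\Phi_\bk(s)|\le C|\bk|^{1-a}\Big(r^{1/2}+\frac1{1+|k_3|}\Big).
\]
Inserting this into \eqref{D} and using \eqref{kernel} again, we obtain
\[
|g_\bk(s)|\le C|\bk|^{-a}e^{-\lambda_\bk s}+C|\bk|^{1-a}\Big(r^{1/2}+\frac1{1+|k_3|}\Big)\min\Big(1,\frac1{\lambda_\bk r}\Big).
\]
We have $\sigma_\bk^{-2}|\bk|^{-2a}\le C|\bk|^{2\kappa-2\theta}$, and
\[
\int_0^1\min(1,(\lambda r)^{-2})\,dr\le2\lambda^{-1},\qquad\int_0^1r\min(1,(\lambda r)^{-2})\,dr\le2\lambda^{-3/2}.
\]
Therefore
\begin{equation}\label{cost}
\int_0^\delta\|\sigma^{-1}g\|_H^2\,ds\le C\sum_\bk\Big(|\bk|^{2\kappa-4\theta}+|\bk|^{2\kappa+2-5\theta}+\frac{|\bk|^{2\kappa+2-4\theta}}{(1+|k_3|)^2}\Big).
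\end{equation}
By \eqref{subcritical} and $\theta\ge1$, the first two exponents are less than $-d$, and the third is less than $-(d-1)$. The right side is thus a finite deterministic constant.

By Girsanov's theorem, $W'=W+\int_0^\cdot\sigma^{-1}g\,ds$ is a cylindrical Wiener process on $[0,\delta]$ under a probability measure equivalent to $\Pb$. Let $Z'$ be its stochastic convolution. On $\Omega_M$, the path $V+D$ has norm at most $6M$ and solves \eqref{mild} with index $i'$, datum $y$ and $Z'$ in place of $Z$. That equation gives $\|Z'\|_{\mathcal X}\le6M+M+M/2\le8M$. Since $(V+D)(\delta)=V^{i,x}(\delta)$ on $\Omega_M$, the lemma follows.
\end{proof}

We can now prove the theorem. By Lemmas~\ref{lem:U} and~\ref{lem:reg}, the events
\[
A_M=\Big\{\tau>t,\ \sup_{[t/2,t]}\|V\|_a\le M,\ \sup_{[0,t]}\|U\|_a\le M/2\Big\}
\]
increase to $\{\tau>t\}$ up to a null set. Given $M$, take $\delta=\min(\delta_M,t/2)$ and restart the equation at time $t-\delta$. The restarted stochastic convolution is independent of the past, and on $A_M$ its norm is at most $M$.

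Suppose $\mu(E)=0$, and take $M$ with $\mu(\|y\|_a\le M)>0$. Lemma~\ref{lem:inv} provides $y$ with $\|y\|_a\le M$ and $\Pb(V^{2,y}(\delta)\in E,\ \Omega_{8M})=0$. By Lemma~\ref{lem:couple}, $\Pb(V^{1,x}(\delta)\in E,\ \Omega_M)=0$ whenever $\|x\|_a\le M$. Conditioning at time $t-\delta$ gives $\Pb(V(t)\in E,\ A_M)=0$. Letting $M\to\infty$, we get $\Pb(\tau>t,\ V(t)\in E)=0$.

Suppose $\mu(E)>0$. Choose $M$ so large that $\Pb(A_M)>0$ and
\[
\mu(\|y\|_a>M)+\Pb\Big(\sup_{[0,1]}\|Z\|_a>M\Big)<\mu(E).
\]
Lemma~\ref{lem:inv}, applied to the complement of $E$, gives
\[
\int_{\|y\|_a\le M}\Pb\big(V^{2,y}(\delta)\in E,\ \Omega_M\big)\,\mu(dy)\ge\mu(\|y\|_a\le M)\,\Pb(\Omega_M)-\mu(H\setminus E)>0 .
\]
So the integrand is positive for some $y$. By Lemma~\ref{lem:couple}, $\Pb(V^{1,x}(\delta)\in E,\ \Omega_{8M})>0$ for every $x$ with $\|x\|_a\le M$. The event $\{\tau>t-\delta,\ \|V(t-\delta)\|_a\le M\}$ contains $A_M$ and so has positive probability. Conditioning at time $t-\delta$ gives $\Pb(\tau>t,\ V(t)\in E)>0$.

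This proves the equivalence. The last assertion of the theorem follows from Lemma~\ref{lem:global}. \qed

\begin{remark}
For $(d,\theta)=(3,1)$ and $\kappa=0$, the last series in \eqref{cost} diverges logarithmically on every plane $k_3=\mathrm{const}$. This is the divergence \eqref{logsum} that makes the estimator consistent.
\end{remark}

\appendix

\section{Bounds on the nonlinear terms}

\begin{lemma}\label{lem:A1}
For $r\ge2$ and $a$ as in \eqref{exponents},
\begin{align}
|B(f,f)_\bk|&\le C|\bk|^{3/2-r}\|f\|_{H^2}\|f\|_r,\label{A1}\\
\|B(f,g)\|_{a-1}&\le C\|f\|_a\|g\|_a.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{symbol}, $|B(f,g)_\bk|\le C\sum_{\bl+\bbm=\bk}|\bl||f_\bl|\,|\bbm||g_\bbm|$. By symmetry it is enough to treat $|\bl|\le|\bbm|$, where $|\bbm|\ge\frac12\max(|\bl|,|\bk|)$. Then \eqref{A2} follows from $\sum_\bl|\bl|^{1-a}<\infty$. For \eqref{A1}, the Cauchy--Schwarz inequality bounds the sum by
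\[
C\|f\|_{H^2}\|f\|_r\Big(\sum_\bl|\bl|^{-2}\max(|\bl|,|\bk|)^{2-2r}\Big)^{1/2},
\]
and the last series is at most $C|\bk|^{3-2r}$.
\end{proof}

\begin{lemma}\label{lem:A2}
Assume \eqref{power} and \eqref{exponents}. For $f,g\in X^a$, the series defining $\widetilde B(f,g)_\bk$ converges absolutely, and
\[
|B(f,g)_\bk-\widetilde B(f,g)_\bk|\le C\frac{|\bk|^{1-a}}{1+|k_3|}\|f\|_a\|g\|_a .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_a=\|g\|_a=1$. The series for $\widetilde B$ is \eqref{B} with the extra factor $c_\bk/c_\bbm$. The symbol $c_\bk$ is the restriction of a smooth positive function on $\mathbb R^3\setminus\{0\}$, homogeneous of degree $-\beta$. Since $1+|k_3|\le2|\bk|$, any contribution of size $C|\bk|^{-a}$ is acceptable.

If $|\bl|\le|\bk|/2$, then $|1-c_\bk/c_\bbm|\le C|\bl|/|\bk|$. By \eqref{symbol}, these terms contribute at most $C|\bk|^{-a}\sum_\bl|\bl|^{2-a}$ to the difference.

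If $|\bl|>|\bk|/2$, then $|\bbm|\le3|\bl|$, and we bound the two series separately. The terms of $\widetilde B$ contribute at most
\[
C|\bk|^{-\beta}\sum_{|\bl|>|\bk|/2}|\bl|^{1-a}|\bbm|^{1+\kappa}\le C|\bk|^{-a}\sum_\bl|\bl|^{2+\kappa-a}.
\]
For $B$ we use \eqref{symbol} together with $1+|k_3|\le2|\bbm|(1+|l_3|)$. These terms contribute at most
\[
C\frac{|\bk|^{1-a}}{1+|k_3|}\sum_\bbm|\bbm|^{2-a}.
\]
All three series converge because $a>5+\kappa$.
\end{proof}

\section{A maximal inequality}

\begin{lemma}\label{lem:max}
Fix $\boldsymbol p,\boldsymbol q\in\mathbb Z^3$, and put $W_0=0$. For $\bk\in\Lambda$, let $\zeta_\bk$ be a centered, square integrable random vector or matrix that is a function of $W_{\bk-\boldsymbol p}$ and $W_{\bk-\boldsymbol q}$. Then
\[
\E\sup_N\Big|\sum_{\bk\in\Lambda_N}\zeta_\bk\Big|^2\le C\sum_{\bk\in\Lambda}\E|\zeta_\bk|^2,
\]
with $C$ independent of $\boldsymbol p$ and $\boldsymbol q$.
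\end{lemma}

\begin{proof}
Join two points of $\Lambda$ when their sets $[\bk-\boldsymbol p]\cup[\bk-\boldsymbol q]$ intersect. A class has at most four elements, so each point has at most $16$ neighbors. Greedy coloring splits $\Lambda$ into $17$ sets, none of which contains two neighbors. Within each set the $\zeta_\bk$ are independent. Apply Doob's $L^2$ inequality to each set and add the results.
\end{proof}

\end{document}
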